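\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\CO}{\mathsf{CO}}
\newcommand{\LO}{\mathsf{LO}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\hG}{\widehat{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Ping-pong along trees and isolated orders on\\ surface groups and virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

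\begin{document}
\maketitle

\begin{abstract}
We determine which closed surface groups and which finitely generated virtually free groups have an isolated circular order. A circularly orderable group of either kind has one exactly when the alternating sum of its Betti numbers is odd. This extends the theorem of Malicet, Mann, Rivas and Triestino on free groups. The same parity decides whether a torsion-free central extension by $\Z$ has an isolated linear order. We also exhibit a one-relator group for which the parity rule fails.
\end{abstract}

\section{Introduction}

All linear and circular orders on groups in this paper are left-invariant. An order on $G$ is \emph{isolated} if it is determined by its restriction to a finite subset. Equivalently, it is an isolated point of the compact space $\LO(G)$ of linear orders \cite{Sik}, or of the space $\CO(G)$ of circular orders.

For free groups, the existence of isolated circular orders is a matter of parity. Mann and Rivas \cite{MR} constructed them on $F_n$ for even $n$, and lifted them to isolated linear orders on $F_n\times\Z$. Malicet, Mann, Rivas and Triestino \cite{MMRT} proved that neither kind exists for odd $n$. Later work has added to the examples. Matsumoto \cite{Mat} described the isolated circular orders of $\PSL(2,\Z)$. Jibiki and Maruyama \cite{JM} found infinitely many on the non-elementary groups $F_{2n}*\Z_{m_1}*\dots*\Z_{m_k}$, together with isolated linear orders on a central extension. Su \cite{Su} showed that $F_{2n}\times\Z$ has a finitely generated positive cone. For closed hyperbolic surface groups, Alonso, Brum and Rivas \cite{ABR} proved that no \emph{linear} order is isolated.

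We solve the existence problem for all finitely generated virtually free groups and all closed surface groups, orientable or not. Write
\[
\chi(G)=\sum_i(-1)^i b_i(G),\qquad b_i(G)=\dim H_i(G;\Q).
\]
Thus $\chi(G)=1-b_1(G)$ if $G$ is virtually free, and $\chi(\pi_1(S))=\chi(S)$ if $S$ is an aspherical surface. (For groups with torsion, this integer is not the orbifold Euler characteristic.)

\begin{thm}\label{t:LO}
Let $G$ be a finitely generated virtually free group or the fundamental group of a closed surface, and let $\hG$ be a torsion-free central extension of $G$ by $\Z$. Then $\hG$ has an isolated linear order if and only if $\chi(G)$ is odd.
\end{thm}

This rests on our main result, the corresponding statement for circular orders.

\begin{thm}\label{t:CO}
Let $G$ be a circularly orderable, finitely generated virtually free group, or the fundamental group of a closed surface. Then $G$ has an isolated circular order if and only if $\chi(G)$ is odd.
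\end{thm}

The case $G=F_n$ of these theorems gives the two main theorems of \cite{MMRT}. Theorem~\ref{t:CO} also shows that the even rank in \cite{JM} is necessary, and that $\CO(\pi_1(S))$ is a Cantor set for every closed orientable surface $S$ of positive genus. On the other hand, groups such as $\langle a,b,c\mid a^2b^2c^2\rangle$ do have isolated circular orders. To our knowledge these are the first one-ended hyperbolic examples. They belong to a larger family, none of whose members has an isolated linear order by \cite{ABR}.

\begin{thm}\label{t:amalgam}
Let $w\in F_n$ and $w'\in F_m$ be nontrivial. If $n+m$ is odd, then the amalgam $F_n*_{w=w'}F_m$ has an isolated circular order.
\end{thm}

One might hope that $\chi(G)$ is odd whenever it is defined and $G$ has an isolated circular order. Example~\ref{ex:exotic} disproves this with a torsion-free one-relator group. We do not know whether the obstruction holds for all hyperbolic groups, or even for triangle groups.

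Section~\ref{s:pp} develops a notion of ping-pong for a group acting on a tree, possibly with infinite edge stabilizers. There we show that isolated orders have this property, derive a parity formula, and give a gluing construction. Theorems~\ref{t:CO} and~\ref{t:amalgam} are proved in Section~\ref{s:CO}, and Theorem~\ref{t:LO} in Section~\ref{s:LO}.

\section{Ping-pong decompositions}\label{s:pp}

All groups are countable. To pass between a group and its subgroups we need to order several orbits at once. By a \emph{$G$-set} we always mean a set $X$, with at least two points, on which $G$ acts freely with finitely many orbits. An \emph{order} on $X$ is a $G$-invariant circular order. It is \emph{isolated} if there is a finite subset on which no other order agrees with it. We write $(x,y)$ and $[x,y]$ for the open and closed arcs of $X$ going from $x$ to $y$ in the positive direction. A \emph{gap} of $Y\subset X$ is an ordered pair of distinct points $x,y\in Y$ with $(x,y)\cap Y=\emptyset$.

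\begin{dfn}
An order $c$ on $X$ is \emph{discrete} if every $x$ begins a gap $(x,sx)$. The successor map $s$ is then injective and equivariant, so it permutes $X/G$ and is bijective. The \emph{cycles} of $c$ are the cycles of this permutation of $X/G$, and $n(c)$ is their number.
\end{dfn}

Let $G$ act on a tree $T$, with at least one edge and with finite quotient. After subdividing, we assume that $G$ preserves the two-colouring of the vertices. Stabilizers are denoted $G_v$ and $G_e$.

\begin{dfn}
A \emph{decomposition} of $X$ is an equivariant family $(T_x)_{x\in X}$ of nonempty finite subtrees of $T$ such that all the sets
\[
X_v=\{x\mid v\in T_x\},\qquad X_e=\{x\mid e\subset T_x\}
\]
have at least two points. These are $G_v$-sets and $G_e$-sets, and an order $c$ restricts to orders $c_v$ and $c_e$ on them. A point $x\notin X_e$ lies on one of the two \emph{sides} of $e$, namely the side containing $T_x$. The decomposition is \emph{ping-pong} for $c$ if, for every edge $e$, each arc of $X$ disjoint from $X_e$ lies on a single side of $e$.
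\end{dfn}

Since the action on $X$ is free, the trees $T_x$ may be enlarged at will on a set of orbit representatives. In particular, any finite subset of $X$ lies in $X_v$ or $X_e$ for a suitable decomposition.

\paragraph{Motivation.}
For a free group acting on its Cayley tree, the finite sets $X_e$ play the role of the endpoints of the ping-pong domains of \cite{MR,MMRT}. The cycles play the role of the boundary components of the surface built in \cite{MMRT}. Related partitions for virtually free groups appear in \cite{Mat,AAMMT}. When $G_e$ is infinite, the two sides of $e$ may alternate infinitely often around the circle. This happens in our examples on closed surfaces.

\subsection{Basic properties}

A \emph{cut} of a circularly ordered set $Y$ is a linear order inducing its circular order. We think of it as a place where new points can be inserted. If $Y\subset X$, each $x\in X\setminus Y$ lies in one cut, obtained by reading $Y$ starting from $x$. Two points lie in the same cut exactly when one of the arcs joining them misses $Y$. Extending the circular order from $Y$ to $Y\sqcup Z$ amounts to assigning a cut to each point of $Z$ and linearly ordering the points assigned to each cut.

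\begin{lem}\label{l:orbits}
Let $c$ be a discrete isolated order on a $G$-set $X$.
\begin{enumerate}[(1)]
\item Inserting one new point in each gap of a given $G$-orbit of gaps yields a discrete isolated order with the same number of cycles.
\item If $n(c)=1$, the restriction of $c$ to an orbit is an isolated circular order on $G$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the new order is determined by $c$ and the condition that one new point lies in its gap. In (2), let $m=|X/G|$ and $x\in X$. The arcs $\{gx,gsx,\dots,gs^{m-1}x\}$, $g\in G$, partition $X$. Replacing each $g\in G$ by this linearly ordered block defines a continuous injection from $\CO(G)$ to the space of orders on $X$. It sends $c|_{Gx}$ to the isolated point $c$.
\end{proof}

Given a decomposition, a \emph{local order} is an equivariant family of orders $c_v$ on the sets $X_v$ such that $c_v$ and $c_{v'}$ agree on $X_e$ for each edge $e=vv'$. We will extend local orders to $X$ under the following hypothesis.
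\begin{itemize}
\item[(H)] For each edge $e$, each endpoint $v$ of $e$ and each left-orderable subgroup $K\le G_v$, the set $K/(K\cap G_e)$ has a $K$-invariant linear order.
\end{itemize}
The condition on $(e,v)$ holds if $G_e$ is finite, since then $K\cap G_e$ is trivial. It also holds if $G_v/G_e$ has a $G_v$-invariant linear order. By \cite{ADS}, this is the case when $G_v$ is free and $G_e$ is maximal cyclic in it. The next lemma is in the spirit of the amalgamation theorems of \cite{BG,CG}; we will need to know which choices are made in its proof.

\begin{lem}\label{l:extend}
Under \textup{(H)}, every local order extends to an order on $X$.
\end{lem}

\begin{proof}
Let $e=vv'$ and $x\in X_{v'}\setminus X_e$. Consider the \emph{elementary enlargement} that adds $ge$ to $T_{gx}$ for every $g\in G$. It replaces $X_e$ by $X_e\sqcup G_ex$ and $X_v$ by $X_v\sqcup G_vx$, and it changes no vertex or edge set outside the orbits of $v$ and $e$. To extend the local order, we need a $G_v$-invariant order on $X_v\sqcup G_vx$ that extends $c_v$ and agrees with $c_{v'}$ on $X_e\sqcup G_ex$.

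Let $\kappa$ be the cut of $X_e$ in which $c_{v'}$ places $x$. Among the cuts of $X_v$ restricting to $\kappa$, let $\kappa^-$ and $\kappa^+$ be those that come before and after all the points of $X_v\setminus X_e$ lying in $\kappa$. Choose $\lambda\in\{\kappa^-,\kappa^+\}$, and place $gx$ in the cut $g\lambda$ for each $g\in G_v$. The stabilizer $K$ of $\lambda$ in $G_v$ acts freely on a linearly ordered set, so it is left-orderable. The subgroup $K_e=K\cap G_e$ is the stabilizer of $\kappa$ in $G_e$.

The points placed in $\lambda$ form the set $Kx$. Its subset $K_ex$ consists of the points of $G_ex$ lying in $\kappa$, and has a $K_e$-invariant linear order given by $c_{v'}$. Translate this order to each block $kK_ex$, and order the blocks by choosing a $K$-invariant linear order on $K/K_e$. Translating the result to the cuts $g\lambda$ gives the required order.

Now perform a sequence of elementary enlargements in which every $T_x$ increases to $T$. Each $X_v$ and each $X_e$ increases to $X$. In the limit, the orders $c_v$ become one and the same circular order on $X$, which is invariant because the family is equivariant.
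\end{proof}

Suppose that $c$ is isolated, and fix a finite set $\Phi\subset X$ that determines it. Call a decomposition \emph{large} if some $X_v$ contains $\Phi$. For a large decomposition, $c$ is the only extension of its local order.

\begin{prop}\label{p:necessary}
Assume \textup{(H)}, let $c$ be isolated, and take any large decomposition.
\begin{enumerate}[(1)]
\item The decomposition is ping-pong for $c$.
\item If all the orders $c_e$ are isolated, then so are all the orders $c_v$.
\end{enumerate}
\end{prop}

\begin{proof}
For every large decomposition, every edge $e=vv'$ and every $x\in X_{v'}\setminus X_e$, we have:
\begin{enumerate}[(a)]
\item the cut of $X_e$ containing $x$ contains no point of $X_v$;
\item if $g\in G_v$, and $gx$ and $x$ lie in the same cut of $X_v$, then $g\in G_e$.
\end{enumerate}
Indeed, if (a) failed, the choices $\kappa^-$ and $\kappa^+$ in the proof of Lemma~\ref{l:extend} would lead to different extensions. So $x$ lies in the cut $\kappa^-=\kappa^+$. If (b) failed, $K/K_e$ would have more than one element, and reversing its order would change the extension.

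Suppose that (1) fails. Then there are a large decomposition, an edge $e$, and a closed arc $I$ disjoint from $X_e$ whose endpoints $x,y$ lie on opposite sides of $e$. Choose all these data so that the distance $d\ge1$ between $T_x$ and $T_y$ is minimal. By (a), $d\ge2$. Let $v_0,\dots,v_d$ be the path from $T_x$ to $T_y$, with edges $e_i=v_{i-1}v_i$.

The arc $I$ misses $X_{v_1}$. For a point $z\in I\cap X_{v_1}$ would lie on the side of $e$ opposite to $x$ or to $y$, and $T_z$ would be at distance less than $d$ from both $T_x$ and $T_y$.

Perform the elementary enlargement that adds $e_1$ to $T_x$, and denote the new trees and sets with primes. Then $X'_{e_2}\subset X_{v_1}\sqcup G_{v_1}x$. If $g\in G_{v_1}$ and $gx\in I$, then $g\in G_{e_1}$ by (b). In that case $e_1$ is the only edge of $T'_{gx}$ at $v_1$, so $gx\notin X'_{e_2}$. Thus $I$ misses $X'_{e_2}$. Since $v_1\in T'_x$ and $v_d\in T'_y$, these two trees lie on opposite sides of $e_2$, at distance less than $d$. This contradiction proves (1).

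For (2), note that there are finitely many $G_v$-orbits of edges at $v$. Hence any order $c'_v$ close enough to $c_v$ agrees with it on $X_e$ for every edge $e$ at $v$. Substituting $c'_v$ and its translates gives a local order, which still agrees with $c$ on $\Phi$ if $c'_v$ is close enough. Its extension must be $c$, so $c'_v=c_v$.
\end{proof}

\begin{rem}\label{r:linear}
Lemma~\ref{l:extend} and Proposition~\ref{p:necessary}(1) also hold for invariant linear orders. Regard such an order as a circular order on $X\cup\{\infty\}$, and put the fixed point $\infty$ in every $X_v$ and $X_e$. The proofs are unchanged, as only points of $X$ are ever inserted.
\end{rem}

\subsection{Counting cycles}

The following comparison of signs replaces the Euler characteristic computation of \cite{MMRT}.

\begin{prop}\label{p:parity}
Suppose that $c$ has a ping-pong decomposition in which all the orders $c_v$ and $c_e$ are discrete. Then $c$ is discrete, and
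\[
n(c)\equiv\sum_v n(c_v)-\sum_e n(c_e)\pmod 2,
\]
where $v$ and $e$ run over representatives of the vertices and edges of $T/G$.
\end{prop}

\begin{proof}
Let $s_v$ and $s_e$ be the successor maps. Fix $x\in X$ and $v\in T_x$, and suppose that the arc $(x,s_vx)$ of $X$ contains a point $z$. Let $e=vv'$ be the first edge on the way from $v$ to $T_z$. The arc $[x,z]$ meets $X_v$ only in $x$, so ping-pong forces $x\in X_e$. The arc $(x,s_ex)$ contains $z$, hence lies on the side of $v'$, and so does its subarc $(x,s_{v'}x)$. Repeating the argument at $v'$, we follow a path without backtracking in the finite tree $T_x$. It ends at a vertex $r(x)$ for which $(x,s_{r(x)}x)$ is empty. So $c$ is discrete and $r(x)\in T_x\cap T_{sx}$. We choose $r$ equivariantly.

Let $V=\{(x,v)\mid v\in T_x\}$ and $E=\{(x,e)\mid e\subset T_x\}$, with the permutations $s_V(x,v)=(s_vx,v)$ and $s_E(x,e)=(s_ex,e)$. Define an equivariant bijection $\alpha\colon X\sqcup E\to V$ by
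\[
\alpha(x)=(x,r(x)),\qquad \alpha(x,e)=(x,\text{the endpoint of $e$ farther from }r(x)).
\]
Define $\beta$ in the same way, with the root $r(s^{-1}x)\in T_x$ in place of $r(x)$. We claim that
\begin{equation}\label{e:conj}
s_V\circ\alpha=\beta\circ(s\sqcup s_E).
\end{equation}
On $X$ this is immediate. Let $(x,e)\in E$, $y=s_ex$ and $\alpha(x,e)=(x,v)$. We must check that $s_vx=y$, and that $v$ is the endpoint of $e$ farther from $r(s^{-1}y)$. Both statements are clear if $y=sx$. Otherwise $(x,y)$ contains $sx$ and $s^{-1}y$. This arc lies on one side of $e$, which therefore contains both $r(x)\in T_{sx}$ and $r(s^{-1}y)\in T_{s^{-1}y}$. It is the side opposite to $v$, and both statements follow.

The permutation $\beta\alpha^{-1}$ acts on the vertices of each $T_x$ as a single cycle along the path from $r(x)$ to $r(s^{-1}x)$. Its sign there is $\varepsilon(r(x))\,\varepsilon(r(s^{-1}x))$, where $\varepsilon=\pm1$ is the invariant colouring of the vertices. The product of these signs over $X/G$ is $1$. By \eqref{e:conj}, the permutations $s_V$ of $V/G$ and $s\sqcup s_E$ of $(X\sqcup E)/G$ have the same sign. These finite sets have the same size, so the numbers of cycles have the same parity.
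\end{proof}

\subsection{Gluing orders}

Our examples come from a version of Klein--Maskit combination for ordered sets; compare \cite{MatBP,AAMMT}. Let $G$ be the fundamental group of a finite graph of groups. Suppose given discretely ordered $G_v$-sets $(X_v,c_v)$ and $G_e$-sets $(X_e,c_e)$, and an equivariant order-preserving embedding $X_e\to X_v$ for each end of each edge. Assume the following.
\begin{enumerate}[(i)]
\item For each $v$, the map $\bigsqcup X_e/G_e\to X_v/G_v$ is injective, where the union is over the ends of edges at $v$.
\item Every cycle of $c_e$ has length two, and its two orbits of gaps are assigned one to each end of $e$. The gaps assigned to an end are mapped by that end to gaps of $X_v$. We call these gaps of $X_v$ \emph{reserved} for $e$.
\item For each end, every point of $X_v\setminus X_e$ lies in a gap of $X_e$.
\end{enumerate}
Place translates of these sets on the (unsubdivided) Bass--Serre tree, and let $X$ be the union of the vertex sets, identified along the edge sets. By (i), a point belongs to just one vertex set, or to just the two at the ends of an edge. So $X$ is a $G$-set containing each $X_v$.

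Draw the cycles of the $c_v$ as oriented polygons, with one arrow for each orbit of gaps. Each cycle of each $c_e$ singles out two reserved arrows. The associated \emph{band move} deletes them and identifies the tail of each with the head of the other. It merges two polygons if the arrows lie on different polygons, and otherwise it splits one polygon in two.

\begin{lem}\label{l:glue}
Exactly one circular order $c$ on $X$ extends the orders on all the vertex sets. It is invariant and discrete, and its cycles are obtained from those of the $c_v$ by performing all the band moves. If the $c_v$ are isolated, then so is $c$.
\end{lem}

\begin{proof}
For a finite subtree $U$, let $X_U=\bigcup_{v\in U}X_v$. We show by induction that exactly one circular order on $X_U$ extends the $c_v$, and that each gap of each $X_v$, $v\in U$, remains a gap in $X_U$ unless it is reserved for an edge of $U$.

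Add to $U$ an edge $e=vv'$ with $v\in U$. By (ii) and (iii), the points of $X_{v'}\setminus X_e$ lie in gaps of $X_e$ assigned to $v$. These are gaps of $X_U$, by (i) and the induction hypothesis. So there is exactly one way to insert the new points compatibly with $c_{v'}$, and it affects no other gap of $X_U$. A gap of $X_{v'}$ that is not reserved for $e$ lies within a gap of $X_e$ assigned to $v$, so it contains no point of $X_U$. This completes the induction.

Thus $c$ exists and is unique. Uniqueness gives invariance and the last assertion. Each point of $X$ begins exactly one unreserved gap of a vertex set, and this is a gap of $X$. Hence $c$ is discrete, with the stated cycles.
\end{proof}

In applications we always arrange (i) by first subdividing gaps, using Lemma~\ref{l:orbits}(1).

\begin{ex}[Schottky orders]\label{ex:schottky}
Let $F_m=\langle a_1,\dots,a_m\rangle\subset\PSL(2,\R)$, where $m\ge1$, the closed intervals $D(a_i^{\pm1})\subset\T$ are disjoint, and $a_i$ maps the complement of $D(a_i^{-1})$ onto the interior of $D(a_i)$. The orbits of the $4m$ endpoints form the set $X$ of Lemma~\ref{l:glue} for a rose with trivial groups, with $|X_v|=4m$ and $|X_e|=2$. So the order that $X$ inherits from $\T$ is discrete and isolated. Its cycles correspond to the orbits of components of the complement of the limit set. If the intervals come in the order
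\begin{equation}\label{e:opposite}
D(a_1),\dots,D(a_m),D(a_1^{-1}),\dots,D(a_m^{-1}),
\end{equation}
the cycles are those of $i\mapsto i+m+1$ on $\Z/2m\Z$. There is one for even $m$, and there are two for odd~$m$.
\end{ex}

\section{Isolated circular orders}\label{s:CO}

We use the \emph{dynamical realization} of an ordered $G$-set $X$ (see \cite[\S2]{MR}). This is an action of $G$ on $\T$ together with an equivariant order-preserving inclusion $X\subset\T$, obtained by inserting the points of $X$ one at a time at midpoints. Every component of $\T\setminus\overline X$ has its endpoints in $X$. For facts about rotation numbers we refer to \cite[Ch.~11]{KH}.

\subsection{Virtually free groups}

A finitely generated virtually free group $G$ is the fundamental group of a finite graph $\Gamma$ of finite groups \cite{KPS}. We have $b_1(G)=b_1(\Gamma)$, so $\chi(G)=\chi(\Gamma)$.

\begin{thm}\label{t:vfree}
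If $G$ is finitely generated and virtually free, every isolated order $c$ on a $G$-set is discrete and satisfies $n(c)\equiv\chi(G)\pmod2$.
\end{thm}

\begin{proof}
The subdivided Bass--Serre tree satisfies (H), so a large decomposition is ping-pong by Proposition~\ref{p:necessary}. The sets $X_v$ and $X_e$ are finite, so their orders are discrete with one cycle. Apply Proposition~\ref{p:parity}.
\end{proof}

For the converse, call a family of circular orders on the vertex groups \emph{compatible} if the two inclusions of each edge group induce the same order on it. When a finite group acts on a circularly ordered set, the order of a free orbit is determined by the rotation numbers. So all free orbits induce the same order on the group. Since rotation numbers are invariant under conjugation, every circular order on $G$ restricts to a compatible family.

\begin{prop}\label{p:vfree}
If $\chi(G)$ is odd, every compatible family of circular orders on the vertex groups extends to an isolated circular order on $G$.
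\end{prop}

\begin{proof}
For each $v$, start with a finite ordered $G_v$-set inducing the given order on $G_v$. It is discrete and isolated, with one cycle. We attach the edges of $\Gamma$ one at a time, applying Lemma~\ref{l:glue} at each step to a graph with one edge.

Let $C$ be the group of the edge being attached, and $\sigma$ the successor of the identity in $C$ (with $\sigma=1$ if $C$ is trivial). Choose a gap $(x,y)$ in the set at one end and a gap $(x',y')$ in the set at the other, with the four endpoints in distinct orbits. Put $X_e=C\{x,y\}$, and embed it at the second end by $gy\mapsto gx'$ and $g\sigma x\mapsto gy'$. This map preserves the order by compatibility, and (i)--(iii) hold. The effect on cycles is one band move, between cycles of our choice.

After attaching a spanning tree we have one cycle. An even number $b_1(\Gamma)$ of edges remains. We use them alternately to split the cycle in two and to merge the two pieces. Lemma~\ref{l:orbits}(2) finishes the proof.
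\end{proof}

A discrete order on $X=G$ has one cycle. So these two results prove Theorem~\ref{t:CO} for virtually free groups.

\subsection{Surfaces of odd Euler characteristic}\label{s:odd}

A closed aspherical surface of odd Euler characteristic $1-2g$ is nonorientable, with fundamental group
\begin{equation}\label{e:pres}
\langle a_1,\dots,a_{2g},u\mid a_1^2\cdots a_{2g}^2=u^2\rangle
\cong\langle a_1,b_1,\dots,a_g,b_g,u\mid [a_1,b_1]\cdots[a_g,b_g]=u^2\rangle .
\end{equation}
For these surfaces, Theorem~\ref{t:CO} is therefore a case of Theorem~\ref{t:amalgam}.

\begin{proof}[Proof of Theorem~\ref{t:amalgam}]
Say $n$ is even and $m$ is odd. Take any Schottky orders on an $F_n$-set $Y\subset\T$ with one cycle and on an $F_m$-set $Y'\subset\T$ with two cycles. The element $w$ is hyperbolic. Its fixed points, which are not in $Y$, divide $\T$ into an open arc $J_1$ on which $w$ moves points forward and an open arc $J_2$ on which it moves them backward. Define $J'_1,J'_2$ in the same way for $w'$. Each of these arcs contains gaps of the corresponding set.

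Choose gaps $(x_i,y_i)$ of $Y$ in $J_i$ and gaps $(x'_i,y'_i)$ of $Y'$ in $J'_i$, with the latter two belonging to different cycles. This is automatic if $m=1$. If $m>1$, one of the arcs $J'_i$ meets the limit set, so it contains gaps from both cycles, and the choice is again possible. After subdividing, the chosen endpoints lie in distinct orbits.

Put $X_e=\langle w\rangle\{x_1,y_1,x_2,y_2\}\subset Y$. Its four orbits of gaps are represented by
\[
(x_1,y_1),\quad (y_1,wx_1),\quad (x_2,y_2),\quad (y_2,w^{-1}x_2),
\]
and they form two cycles of length two. Embed $X_e$ equivariantly in $Y'$ by sending $(y_1,wx_1)$ to $(x'_1,y'_1)$ and $(y_2,w^{-1}x_2)$ to $(x'_2,y'_2)$. This preserves the order, and (i) and (ii) hold. Condition (iii) holds because $X_e$ is discrete in each of the arcs $J_i,J'_i$ and accumulates on both of its ends.

Lemma~\ref{l:glue} gives a discrete isolated order. Its two band moves join the cycle of $Y$ to each of the two cycles of $Y'$. One cycle remains, and Lemma~\ref{l:orbits}(2) applies.
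\end{proof}

\subsection{Surfaces of even Euler characteristic}

The torus and the Klein bottle are treated in Lemma~\ref{l:flat} below. Here we let $S$ be a closed surface with $\chi(S)\le-2$, and we suppose that $G=\pi_1(S)$ has an isolated circular order $c$. We must prove that $\chi(S)$ is odd.

Cutting $S$ along a curve leaves free groups, but to apply Theorem~\ref{t:vfree} to them we need the edge order to be isolated. This can fail if the curve has a semi-stable periodic point or irrational rotation number. We exclude both by using ping-pong along the curves that cross it. The passage from common periodic points of simple curves to a finite orbit has a precedent in \cite{MW}.

Give $S$ a hyperbolic metric, and let $a,b$ be standard generators of an embedded one-holed torus. Since $\chi(S)\le-2$, both $a$ and $[a,b]$ are represented by two-sided simple closed geodesics. Complete these to a finite family of two-sided simple closed geodesics that cuts $S$ into discs. This is classical for orientable $S$; a nonorientable $S$ with $\chi(S)\le-2$ has a filling pair of two-sided simple closed geodesics by \cite[Lemma~11.1]{Gen}. Call the lifts of these geodesics to $\HH$ \emph{walls}. Their union is connected, so any two walls are joined by a chain of walls, each crossing the next. Let $w_\ell$ generate the stabilizer of the wall $\ell$.

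Each geodesic of the family has a dual tree, which we subdivide. Its vertex groups are free and its edge groups are maximal cyclic, so (H) holds. For each of these trees fix a large decomposition of $X=G$. For a wall $\ell$, put $X_\ell=X_e$, where $e$ is one half of the edge dual to $\ell$. This is a finite union of $\langle w_\ell\rangle$-orbits.

View $X$ as the orbit $Gx_0\subset\T$ in the dynamical realization, and fix $o\in\HH$. For $p\in\T$, let
\[
\Omega(p)=\{\xi\in\partial\HH\mid g_kx_0\to p\text{ and }g_ko\to\xi\text{ for some sequence }g_k\in G\}.
\]
The relation $\xi\in\Omega(p)$ is closed, $G$-invariant and independent of $o$. Let $L_\ell\subset\T$ be the union of the forward and backward limit sets under $w_\ell$ of the points of $X_\ell$. There are two possibilities.
\begin{itemize}
\item If $w_\ell$ has a periodic point, then $L_\ell$ is a finite set of periodic points.
\item Otherwise $L_\ell$ is the minimal set of $w_\ell$. It is uncountable, and it is both the forward and the backward limit set of every point. In particular $\partial\ell\subset\Omega(p)$ for all $p\in L_\ell$.
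\end{itemize}

\begin{claim}\label{c:sep}
If $p\notin X$ and a wall $\ell$ strictly separates two points of $\Omega(p)$, then $p\in L_\ell$ and $\partial\ell\subset\Omega(p)$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $g_ko\to\xi\notin\partial\ell$. The distance from $g_ko$ to $\ell$ tends to infinity, so eventually $g_kx_0\notin X_\ell$. We may take $o$ in the region of $\HH$ dual to a vertex of $T_{x_0}$ (or on the wall, for a subdivision vertex). It follows that $g_kx_0$ eventually lies on the side of $e$ corresponding to $\xi$. So every neighborhood of $p$ contains points from both sides. By Proposition~\ref{p:necessary}(1), $p\in\overline{X_\ell}=X_\ell\cup L_\ell$, and thus $p\in L_\ell$.

If $w_\ell$ has no periodic point, we are done. Otherwise a nontrivial power of $w_\ell$ fixes $p$ and so preserves $\Omega(p)$. This closed set contains a point outside $\partial\ell$, hence it contains both endpoints of $\ell$.
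\end{proof}

\begin{claim}\label{c:empty}
The set $P=\{p\in\T\setminus X\mid\partial\ell\subset\Omega(p)\text{ for some wall }\ell\}$ is empty.
\end{claim}

\begin{proof}[Proof of Claim]
Applying Claim~\ref{c:sep} along chains of crossing walls shows that $P\subset L_\ell$ for every wall $\ell$.

At least one of $a$ and $[a,b]$ has a periodic point. Indeed, suppose that $a$ has none. The lifts $\tilde a$ and $\tilde b\tilde a\tilde b^{-1}$ to $\R$ have the same irrational translation number. Translation number is strictly monotone at irrational values, so their graphs meet. Thus $[a,b]$ has a fixed point.

It follows that the invariant set $P$ is finite. Suppose that it is nonempty, and let $H$ be the stabilizer of the component $J$ of $\T\setminus P$ containing $x_0$. Then $H$ has finite index and $X\cap J=Hx_0$. Reordering $Hx_0$ and its translates defines a continuous injection $\LO(H)\to\CO(G)$ with $c$ in its image. (It is injective because $h>1$ exactly when $(1,h,h^2)$ is positively oriented.) So $H$ has an isolated linear order. But $H$ is a closed hyperbolic surface group, hence an amalgam $F_n*_\Z F_m$ with $n\ge2$. Such amalgams have no isolated linear order \cite[Cor.~1.2]{ABR}.
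\end{proof}

From now on fix a wall $\ell$, and write $w=w_\ell$.

\begin{claim}\label{c:hyp}
The set $\Per(w)$ of periodic points of $w$ is finite and nonempty, and its points are alternately attracting and repelling.
\end{claim}

\begin{proof}[Proof of Claim]
If $\Per(w)$ were empty, $P$ would contain the uncountable set $L_\ell\setminus X$. So $\Per(w)$ is nonempty; let $q$ be the period. A periodic point $p$ is not in $X$. It is in $\overline X$, since otherwise $w^q$ would fix the endpoints of a component of $\T\setminus\overline X$, which belong to $X$. Hence $\Per(w)$ has empty interior and $\Omega(p)\neq\emptyset$. The closed set $\Omega(p)$ is $w^q$-invariant and does not contain $\partial\ell$. So it consists of exactly one of the fixed points $w^+,w^-$ of $w$ in $\partial\HH$. This partitions $\Per(w)$ into two disjoint compact sets $P^+$ and $P^-$.

Each component $J$ of $\T\setminus\Per(w)$ meets $X$, as it would otherwise be a component of $\T\setminus\overline X$. Iterating a point of $X\cap J$ under $w^{\pm q}$ shows that the attracting end of $J$ is in $P^+$ and the repelling end is in $P^-$. As $P^+$ and $P^-$ are a positive distance apart, there are finitely many components, and the claim follows.
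\end{proof}

Enlarge the decomposition associated with $\ell$ so that, for both halves $e$ of the edge dual to $\ell$, the set $X_e$ meets every component of $\T\setminus\Per(w)$.

\begin{claim}\label{c:edge}
Each $c_e$ is discrete and isolated, and $n(c_e)$ is even.
\end{claim}

\begin{proof}[Proof of Claim]
In each component $J$, the set $X_e\cap J$ is ordered like $\Z$. So $c_e$ is discrete, and its cycles correspond to the $\langle w\rangle$-orbits of components. Passing to the next component is an equivariant bijection from the components that $w^q$ moves forward to those it moves backward. Hence $n(c_e)$ is even.

Choose a point of $X_e$ in each component. These points cut $\T$ into closed arcs $I_p$, one around each periodic point $p$. Let $f_p=w^{\pm q}$ be the map contracting $I_p$, and let $\Phi_p$ be the finite set of points of $X_e$ in the closure of $I_p\setminus f_p(I_p)$. Consider an invariant order on $X_e$ that agrees with $c_e$ on $\bigcup_p\Phi_p$. In this order, the arcs with the same endpoints as $f_p^k(I_p)$, $k\ge0$, are still nested, and the points of $f_p^k(\Phi_p)$ lie between consecutive pairs of endpoints just as they do for $c_e$. The sets $f_p^k(\Phi_p)$ cover $X_e$, so this order is $c_e$.
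\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:CO}]
By Claim~\ref{c:edge} and Proposition~\ref{p:necessary}(2), all the orders $c_v$ are isolated. The groups $G_v$ are finitely generated and free, so by Theorem~\ref{t:vfree} each $c_v$ is discrete, with $n(c_v)\equiv\chi(G_v)$. Proposition~\ref{p:parity} now shows that $c$ is discrete and that
\[
1=n(c)\equiv\sum_v\chi(G_v)=\chi(S)\pmod 2.\qedhere
\]
\end{proof}

\subsection{An example with even Euler characteristic}

In other groups, a commuting element can force semi-stable periodic points to persist. This breaks the parity rule.

\begin{ex}\label{ex:exotic}
The group $G=\langle g,u,a,b\mid[g,u^2]\rangle$ has $\chi(G)=-2$. We construct an isolated circular order on it in three steps.

Start with a Schottky order for $\langle g\rangle$. It has one cycle in each of the two arcs between the fixed points of $g$. Choose two gaps in each arc, the second several fundamental domains of $g$ ahead of the first in the positive direction. Glue as in the proof of Theorem~\ref{t:amalgam}, but along a loop, whose stable letter $w$ commutes with $g$ and takes the first copy of $X_e$ to the second. Both band moves split a cycle. We obtain a discrete isolated order with four cycles on a $\langle g,w\rangle$-set $Y$. This set consists of two invariant arcs, and on \emph{both} of them $w$ moves points forward, with orbits cofinal in both directions.

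Next let $u$ be an orientation-preserving circle homeomorphism that exchanges two complementary arcs, with $u^2$ moving the interior points of both forward. Let $Z$ be a union of four infinite $\langle u\rangle$-orbits. Its order is discrete, with one cycle. Choose one gap in each arc of $Y$ and of $Z$, and glue along $w=u^2$ in the same way. Both band moves merge cycles, leaving three. The resulting order is isolated. Indeed, any nearby order agrees with it on $Y$, hence on $X_e\subset Y$. It then agrees on $Z$, which is obtained from $X_e$ by inserting finitely many $\langle w\rangle$-orbits in gaps. The uniqueness in Lemma~\ref{l:glue} applies.

Finally, attach two loops $a,b$ with trivial edge groups as in Proposition~\ref{p:vfree}, merging two cycles each time. One cycle remains, and we conclude by Lemma~\ref{l:orbits}(2).
\end{ex}

\section{Isolated linear orders on central extensions}\label{s:LO}

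\subsection{Preliminaries on lifts and perturbations}

A circular order $c$ on $G$ defines a central extension $\hG_c$ of $G$ by $\Z=\langle z\rangle$. It is the group of all lifts to $\R$ of the dynamical realization, and it inherits a linear order, the \emph{lift} of $c$. Concretely, $\hG_c$ is the set $G\times\Z$ with product $(g,i)(h,j)=(gh,i+j+f_c(g,h))$, where each $f_c(g,h)\in\{0,1\}$ depends continuously on $c$. The non-negative elements are those with $i\ge0$. Every linear order on a central extension in which $z$ is positive and \emph{cofinal} (its powers are unbounded) arises in this way; see \cite[\S2]{CMR}.

\begin{lem}\label{l:lift}
If $G$ is finitely presented, then $c$ is isolated if and only if its lift is isolated.
\end{lem}

\begin{proof}
The direct implication is \cite[Prop.~5.4]{MR}. For the converse, used for free groups in \cite{MMRT}, fix a finite presentation of $G$ with generators $g_i$. If $c'$ is close to $c$, each relator evaluated on the elements $(g_i,0)$ gives the same power of $z$ in $\hG_{c'}$ as in $\hG_c$. So there is an isomorphism $\hG_c\to\hG_{c'}$ fixing $z$ and each $(g_i,0)$. It fixes any given element of $G\times\Z$ once $c'$ is close enough to $c$. Thus the lift of $c'$, pulled back to $\hG_c$, tends to the lift of $c$ as $c'\to c$. It induces $c'$ on $G$, so it differs from the lift of $c$ when $c'\ne c$.
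\end{proof}

\begin{lem}\label{l:flat}
Theorems~\ref{t:LO} and~\ref{t:CO} hold for the torus and Klein bottle groups.
\end{lem}

\begin{proof}
A central extension $\hG$ of either group by $\Z$ is solvable and maps onto $\Z^2$. For the Klein bottle this follows from $b_1(G)=1$ and $H^2(G;\Q)=0$. So $\LO(\hG)$ is empty or infinite. The space of linear orders of a countable virtually solvable group is finite or a Cantor set \cite{RT}. Hence $\hG$ has no isolated linear order, and by Lemma~\ref{l:lift}, $G$ has no isolated circular order.
\end{proof}

When $z$ is not cofinal we will perturb an action near infinity, following the method of \cite{Nav,ABR,MMRT}.

\begin{lem}\label{l:perturb}
Let $\rho$ be an orientation-preserving action of $F_n$, $n\ge2$, on $\R$, and let $t_0$ have an orbit that is unbounded above. For every $M\ge t_0$ there are actions $\rho_+,\rho_-$, in which the generators and their inverses agree with $\rho$ on $(-\infty,M]$, and elements $g,h\in F_n$ such that
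\[
\rho_+(g)t_0<\rho_+(h)t_0\quad\text{and}\quad\rho_-(g)t_0>\rho_-(h)t_0 .
\]
\end{lem}

\begin{proof}
Let $g_0$ be a shortest word with $t=\rho(g_0)t_0>M$, and let $a$ be the letter of $g_0$ applied last. Then $\rho(a)t>t$. Change $a$ on $(t,\infty)$ so that it has no fixed point there. Then $t_k=a^kt\to\infty$. Let $b\ne a^{\pm1}$ be a generator, and take $k$ with $t_k>\max\{M,\rho(b)M,\rho(b)^{-1}M\}$. Without changing $b^{\pm1}$ on $(-\infty,M]$, we can arrange either $bt_k>t_k$ or $bt_k<t_k$. Take $g=a^kg_0$ and $h=bg$.
\end{proof}

Note that, for fixed $f\in F_n$ and $t\in\R$, we have $\rho_\pm(f)=\rho(f)$ on $(-\infty,t]$ once $M$ is large.

\subsection{Proof of Theorem~\ref{t:LO}}

Suppose first that $\chi(G)$ is odd. By Lemma~\ref{l:lift}, it suffices to find an isolated $c\in\CO(G)$ with $\hG_c\cong\hG$.

If $G$ is virtually free, the preimages in $\hG$ of the vertex and edge groups are infinite cyclic, because $\hG$ is torsion-free. Ordering them with $z$ positive gives a compatible family of circular orders on the vertex groups. Extend it to an isolated order $c$ by Proposition~\ref{p:vfree}. The classes of $\hG$ and $\hG_c$ in $H^2(G;\Z)$ agree on every vertex group. Since $H^1(G_e;\Z)=0$ for all $e$, the Mayer--Vietoris sequence shows that they are equal.

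If $G$ is as in \eqref{e:pres}, then $H^2(G;\Z)=\Z/2\Z$, and we realize both classes by the construction of Section~\ref{s:odd}. Translation numbers of lifts of elements of either free factor can be computed in its Schottky action, since the glued set contains the Schottky sets. Use first the left-hand presentation, with the configuration \eqref{e:opposite}. Every $a_i$ maps the arc spanned by $D(a_1),\dots,D(a_{2g})$ into itself. So if $\tilde a_i$ and $\tilde u$ are the lifts with fixed points, then $\tilde a_1^2\cdots\tilde a_{2g}^2$ has a fixed point, and therefore equals $\tilde u^2$. In this case $\hG_c$ splits. Now use the right-hand presentation, with a Schottky group uniformizing a surface of genus $g$ with one boundary curve $\prod[a_i,b_i]$. For any choice of lifts, $\prod[\tilde a_i,\tilde b_i]$ has translation number $\pm(2g-1)$, the relative Euler number of this surface, whereas $\tilde u^2$ has even translation number. In this case $\hG_c$ does not split.

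Suppose now that $\chi(G)$ is even. By Theorem~\ref{t:CO} and Lemma~\ref{l:lift}, no order with $z$ cofinal is isolated. In view of Lemma~\ref{l:flat}, it remains to prove the following.

\begin{prop}
Let $G$ be finitely generated and virtually free with $b_1(G)\ge1$, or a closed surface group with $\chi(G)\le-2$. Let $\hG$ be a torsion-free central extension of $G$ by $\langle z\rangle$. Then no linear order $\preceq$ on $\hG$ in which $z$ fails to be cofinal is isolated.
\end{prop}

\begin{proof}
The elements lying between two powers of $z$ form a proper convex subgroup $H$. The dynamical realization of the ordered set $\hG/H$ gives an action $\rho$ of $\hG$ on $\R$ and a non-decreasing equivariant map $\pi\colon\hG\to\R$ whose image is unbounded above. Every normal subgroup contained in $H$ acts trivially; in particular $z$ does.

\medskip\noindent\emph{The virtually free case.}
Let $N\lhd\hG$ be generated by the vertex stabilizers in the Bass--Serre tree. These are cyclic groups containing $z$, so $N\subset H$. Thus $\rho$ factors through $\hG/N$, which is free of rank $b_1(G)$.

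If $b_1(G)\ge2$, apply Lemma~\ref{l:perturb} with $t_0=\pi(1)$. Order the elements $g\in\hG$ by the value of $\rho_\pm(g)t_0$, breaking ties with $\preceq$. These two linear orders are distinct, and both tend to $\preceq$ as $M\to\infty$.

If $b_1(G)=1$, then $H=N$, because a proper convex subgroup has infinite index. Collapse non-loop edges of $\Gamma$ with a surjective inclusion until none is left. The two inclusions of a loop have the same index, since the groups of $\Gamma$ are finite. So either some edge has both inclusions proper, or $\hG\cong\Z^2$, which has no isolated order \cite{Sik}. Assume the former. As $N$ is convex, it is enough to show that $\preceq$ is not isolated on $N$.

The group $N$ is the fundamental group of a tree of cyclic groups over the universal cover of $\Gamma$. Given a finite set $\Phi\subset N$, a distant lift of our edge splits $N$ as $N_1*_CN_2$, with $\Phi\subset N_1$ and $N_2\neq C$. Let $k\in N_1\setminus C$ generate the adjacent vertex group. Let $\tau$ be the automorphism of $N$ that is the identity on $N_1$ and conjugation by $k$ on $N_2$. It is nontrivial, and it has finite order because a power of $k$ equals $z$. So it preserves no linear order. The pullback of $\preceq$ by $\tau$ is thus a different order with the same restriction to $\Phi$.

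\medskip\noindent\emph{The surface case.}
Suppose that $\preceq$ is determined by a finite set $\Phi$. Split $G=A*_{\langle w\rangle}B$ along the boundary of a one-holed torus, with $A\cong F_2$. The action of $\hG$ on the Bass--Serre tree satisfies (H), as $A/\langle w\rangle$ and $B/\langle w\rangle$ have invariant linear orders. Let $v$ and $e$ be the vertex and edge fixed by $A$ and $\langle w\rangle$. Take a decomposition of $X=\hG$ with $\Phi\subset X_v$. By Remark~\ref{r:linear}, it is ping-pong.

The set $X_e$ is unbounded above. Otherwise, for each edge, all sufficiently large points of $X$ would lie on one side. Orient the edge toward that side. This orientation is invariant, and no two edges point away from a common vertex. That is impossible, since there is one orbit of edges and the stabilizer of each vertex is transitive on the infinitely many edges at it.

As $\pi(X_e)$ is a finite union of $\rho(w)$-orbits, there is $x\in X_e$ such that the $\rho(w)$-orbit of $t_0=\pi(x)$ is unbounded above. Replacing $w$ by its inverse if necessary, we have $\rho(w)t>t$ for all $t\ge t_0$. Apply Lemma~\ref{l:perturb} to $\rho|_A$ and $t_0$. Fix orbit representatives in $X_v$, including $x$, and let $\pi_\pm\colon X_v\to\R$ be the $\rho_\pm$-equivariant maps that agree with $\pi$ on them. Order $X_v$ by the value of $\pi_\pm$, breaking ties with $\preceq$. The resulting invariant orders $\preceq_+$ and $\preceq_-$ are distinct. For large $M$ both agree with $\preceq$ on $\Phi$.

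They also agree with $\preceq$ on $X_e$. Indeed, fix a finite set $R$ of orbit representatives in $X_e$, and a number $t_1\geq t_0$ bounding $\pi(R)$ from above. For large $M$ we have $\pi_\pm=\pi$ on $R$, and $\rho_\pm(w)=\rho(w)$ on $(-\infty,t_1]$. Every backward orbit of $\rho(w)$ enters this ray and stays there. So the limit
\[
\varphi_\pm(t)=\lim_{j\to\infty}\rho_\pm(w)^j\rho(w)^{-j}t
\]
is attained after finitely many steps. The map $\varphi_\pm$ is strictly increasing, is the identity on $(-\infty,t_1]$, and satisfies $\varphi_\pm\circ\rho(w)=\rho_\pm(w)\circ\varphi_\pm$. Hence $\pi_\pm=\varphi_\pm\circ\pi$ on $X_e$, as required.

The translates of $\preceq_\pm$, together with the original orders at the vertices of type $B$, therefore form two local orders. By Lemma~\ref{l:extend} and Remark~\ref{r:linear}, they extend to two different linear orders on $\hG$ that agree with $\preceq$ on $\Phi$. This contradiction proves the proposition, and with it Theorem~\ref{t:LO}.
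\end{proof}

\end{document}
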